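\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Divisorial contractions to compound $A_n$ points\\
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\newtheorem{Construction}[Definition]{Construction}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Claim}[Definition]{Claim}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
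\newcommand{\itm}[2]{\par\smallskip\noindent\textup{(\ref{#1}.#2)}\ }

\begin{document}
\maketitle

\begin{abstract}
We classify the $3$-dimensional divisorial contractions to c$A_n$ points, for every $n$, over an algebraically closed field of any characteristic. Each of them is a weighted blow-up, and the weights are those known over the complex numbers.
\end{abstract}

\section{Introduction}

Explicit birational geometry in dimension $3$ relies on knowing which divisors can be extracted from a given point. Over the complex numbers, Kawakita proved that divisorial contractions to smooth points \cite{Kwk01} and to c$A_1$ points \cite{Kwk02} are weighted blow-ups. This paper extends the latter theorem to all c$A_n$ points and to all characteristics, including $2$, $3$ and $5$.

\begin{Theorem}\label{th:intro}
\textup{(See \textbf{Theorem \ref{th:main}}.)}
Over an algebraically closed field of any characteristic, a divisorial contraction to a c$A_n$ point is a weighted blow-up of a hypersurface in $4$-space, with one of the following weights.
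\itm{th:intro}{1} $(r_1,r_2,a,1)$, where $r_1+r_2=a(n+1)$ and $a$ is coprime to $r_1$.
\itm{th:intro}{2} $(1,5,3,2)$, where $n=1$.
\itm{th:intro}{3} $(4,3,2,1)$, where $n=2$.
\end{Theorem}

Over the complex numbers this list is due to Corti \cite{Co00} for an ordinary double point, and to Kawakita \cite{Kwk02, Kwk03} and Yamamoto \cite{Ya18} in general. Paemurru \cite{Pa24} simplified it. The general proofs use the classification of terminal singularities, the singular Riemann-Roch formula and vanishing theorems. These do not carry over to every characteristic: in characteristic $2$ a terminal $3$-fold need not even be Cohen-Macaulay \cite{To19}. In positive characteristic, Koll\'ar \cite{Ko91} classified the contractions whose source is smooth. We assume only that the source is terminal.

The main idea is a reduction to a smooth point. The singularity $xy=g(z,w)$ lies on the blow-up of the plane curve $x=g=0$ in a smooth germ $V$, as in \cite{Cu88}. We show that, for suitable coordinates, the exceptional divisor of the contraction is the only divisor over the origin of $V$ which computes a certain canonical threshold. It is therefore obtained by a weighted blow-up of $V$, and the list follows by comparing this description with the one in which $x$ and $y$ are exchanged. The result on smooth points which we need, a form of \cite{Kwk01} valid in every characteristic, is proved in Section \ref{sec:smooth} by induction on the discrepancy.

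We borrow three ideas. Lemma \ref{lem:kwm} is a form of Kawamata's theorem on quotient singularities \cite{Kwm96}. The use of connectedness in this problem goes back to \cite{Co00}. The pair with only one crepant divisor is that of \cite[Section 4]{Kwk02}. Our reduction does not apply to c$D$, c$E$ or non-Gorenstein points, and we do not treat them.

\section{Statement of Theorem}

We work over an algebraically closed field $\Bbbk$. For a prime divisor $G$ over $V$ we write $v_G$ for its valuation and $k_V(G)$ for its discrepancy. Divisors centered at a closed point, and their discrepancies, are unchanged by completion, so we use formal coordinates freely.

\begin{Definition}
A \textit{divisorial contraction} is a projective birational morphism $\pi\colon Y\to X$ of normal $3$-folds such that $Y$ is terminal, $-K_Y$ is $\pi$-ample, and the exceptional locus is a prime divisor. We do not require $\mathbb Q$-factoriality.
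\end{Definition}

\begin{Definition}
A \textit{c$A_n$ point} $(n\ge1)$ is an isolated singularity $P\in X$ whose complete local ring is $R=\Bbbk[[x,y,z,w]]/(xy-g(z,w))$ with $\ord g=n+1$. The series $g$ is then reduced.
\end{Definition}

\begin{Theorem}\label{th:main}
Let $P\in X$ be a germ of a c$A_n$ point. The divisorial contractions $Y\to X$ which contract their exceptional divisors to $P$ are exactly the following weighted blow-ups, taken with respect to an identification of $R$ with the ring of the indicated hypersurface.
\itm{th:main}{1} $xy=g(z,w)$ and $\wt(x,y,z,w)=(r_1,r_2,a,1)$, where $r_1,r_2,a$ are positive integers, $\wt g=r_1+r_2=a(n+1)$, and $a$ is coprime to $r_1$.
\itm{th:main}{2} $xy=z^2+w^3+\varphi(z,w)$ and $\wt(x,y,z,w)=(1,5,3,2)$, where $\wt\varphi\ge7$.
\itm{th:main}{3} $x(y+w^2)=y^2+y\varphi(z,w)+z^3$ and $\wt(x,y,z,w)=(4,3,2,1)$, where $\wt\varphi\ge3$.
\end{Theorem}

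Over $\mathbb C$, the case $n=1$ is the main theorem of \cite{Kwk02}. The proof also shows that these blow-ups compute canonical thresholds over $P$.

\begin{Corollary}\label{cor:ct}
For every non-zero ideal $\fa\subset R$ and every divisor $F$ centered at $P$, the exceptional divisor $E$ of one of these blow-ups satisfies $v_E(\fa)/k_X(E)\ge v_F(\fa)/k_X(F)$.
\end{Corollary}

\begin{Remark}\label{rem:facts}
We use the following facts, valid in every characteristic. The first two are standard.
\itm{rem:facts}{1} On a smooth or cyclic quotient germ $V$ with orbifold coordinates $t_1,t_2,t_3$, we have $k_V(G)+1\ge\sum v_G(t_i)$, with equality for toric $G$. Quotients are always taken by the group scheme $\mu_r$.
\itm{rem:facts}{2} If $f$ has order at most $N$ at a regular, possibly non-closed, point $Q\in V$, then $v_G(f)\le Nk_V(G)$ for every exceptional $G$ whose center contains $Q$.
\itm{rem:facts}{3} (Connectedness theorem, \cite{Ta18}.) Let $S$ be a normal projective surface and $B$ an effective $\mathbb Q$-divisor with $-(K_S+B)$ ample. Then the non-klt locus of $(S,B)$ is connected.
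\end{Remark}

\section{Smooth Points}\label{sec:smooth}

Let $V=\Spec\Bbbk[[x,y,z]]$. We call a divisor over $V$ \textit{standard} if its valuation is monomial, with positive integral weights $(1,a,b)$, in some coordinates. Its discrepancy is $a+b$.

\begin{Theorem}\label{th:smooth}
For every non-zero ideal $\fa$ on $V$ and every divisor $F$ centered at the origin, there is a standard divisor $E$, with $a,b$ coprime, such that $v_E(\fa)/k_V(E)\ge v_F(\fa)/k_V(F)$.
\end{Theorem}

We prepare two lemmas.

\begin{Lemma}\label{lem:kwm}
Let $U$ be a germ of type $\frac1r(J,r-J,1)$, where $0<J<r$ are coprime. If a semi-invariant $f$ contains a monomial $t_1^pt_2^it_3^j$ with $Jp+(r-J)i+j\le N$, then $v_G(f)\le Nk_U(G)$ for every exceptional $G$.
\end{Lemma}

\begin{proof}
We may assume that $N$ is the weighted order of $f$ and is positive, since the case of a unit follows from that of $t_3$. The blow-up with weights $\frac1r(J,r-J,1)$ is then crepant for $(U,\frac1N\operatorname{div}f)$. The initial form of $f$ has degree at most $N$, so (\ref{rem:facts}.2) applies to the strict transform of $f$ at every smooth point. If $J\ge2$, the origin of the $t_1$-chart has type $\frac1J(J-\rho,\rho,1)$, where $\rho\le r-J$ is the residue of $r$ modulo $J$. There the strict transform contains $t_2^it_3^j$, and $\rho i+j\le N$. The $t_2$-chart is symmetric, and we conclude by induction on $r$.
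\end{proof}

The \textit{initial monomial} of a series is its least monomial for a given monomial order, in which $1$ is the least element.

\begin{Lemma}\label{lem:div}
Fix a monomial order on $\Bbbk[[t_1,t_2,t_3]]$. Let $u=t_1-h(t_2,t_3)$ with $h(0)=0$, and let $v$ be the monomial valuation with positive weights $(w_1,w_2,w_3)$ for $(u,t_2,t_3)$. Let $t^\gamma$ be the initial monomial of $f$.
\itm{lem:div}{1} If $v(h)\ge w_1$, then $v(f)\le w_1\gamma_1+w_2\gamma_2+w_3\gamma_3$.
\itm{lem:div}{2} If $u$ has initial monomial $t_2^it_3^j$ with $j>0$, and $v(h)=iw_2+jw_3\le w_1$, then
$v(f)\le v(h)\gamma_1+w_2\gamma_2+(w_1-iw_2)\gamma_3/j$.
\end{Lemma}

\begin{proof}
In the first case $v$ is also monomial in $t_1,t_2,t_3$. In the second, regard $t_1,t_2,t_3,u$ as independent variables of weights $v(h),w_2,w_3,w_1$. Order their monomials by weight, breaking ties so that $t_2^it_3^j$ is initial in $h+u-t_1$. Write $f$ in $u,t_2,t_3$ and divide it formally by $h+u-t_1$. This expresses $f$ by monomials $t^\eta u^\rho$ of weight at least $v(f)$ which are not divisible by $t_2^it_3^j$. As series in $t_1,t_2,t_3$, they have distinct initial monomials $t^\eta(t_2^it_3^j)^\rho$, so one of these is $t^\gamma$. The inequality follows from $(w_1-iw_2)/j\ge w_3$.
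\end{proof}

\begin{Notation}\label{not:W}
Let $W\to V$ be the blow-up with weights $(1,a,b)$, where $a,b$ are coprime. Let $E\cong\bP(1,a,b)$ be its exceptional divisor, $e$ an orbifold equation of $E$, and $L=(x=0)\subset E$. Fix $N>0$ with $N(a+b)$ integral. If $v_E(f)\ge N(a+b)$, put $f_W=f/e^{N(a+b)}$. \emph{From now on, the exponents in monomials and factorizations of such functions are divided by $N$, as are the weights and degrees computed from them.}

\itm{not:W}{1} Suppose $b\ge2$. Define $0<J<b$ by $Ja\equiv-1$ modulo $b$, and let $K$ be the standard divisor with weights $(1,(Ja+1)/b,J)$. The point $P_z=(0:0:1)\in W$ has type $\frac1b(J,b-J,1)$ in the coordinates $e,x,y$. A monomial $x^iy^jz^l$ of $E$-weight $a+b+p$ has $K$-weight
\[
k_V(K)+(Jp+(b-J)i+j-1)/b.
\]
Hence Lemma \ref{lem:kwm} applies to $f_W$ at $P_z$ if $v_K(f)\le Nk_V(K)$. It applies with a smaller $N$ if the inequality is strict. There is a similar divisor for $(0:1:0)$ if $a\ge2$.

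\itm{not:W}{2} Let $Q\in E$ be a smooth point of $W$, and $C\subset E$ a curve of degree $D$, smooth at $Q$. Take coordinates $(e,s,t)$ at $Q$ with $C=(e=s=0)$. For $\nu\ge1$, let $\prec_\nu$ compare monomials $e^ps^ct^d$ by $\nu p+c$, then by $p$, then by $d$. Let $\prec_\infty$ compare them by $p$, then $c$, then $d$. The initial exponents for these orders do not depend on the choice of such coordinates. We may take $e,s,t$ homogeneous of weights $1,0,0$, and then the part of $f$ of weight $a+b+p$ gives the coefficient of $e^p$ in $f_W$. By B\'ezout's theorem, the initial exponent $(p,c,d)$ of each part, and hence that of $f_W$, satisfies
\begin{equation}\label{eq:deg}
0\le d\le(a+b+p-cD)D/(ab).
\end{equation}
\end{Notation}

\begin{proof}[Proof of Theorem \textup{\ref{th:smooth}}]
We use induction on $k_V(F)$. Adding a high power of the maximal ideal $\fm$, we may assume that $\fa$ is $\fm$-primary. Then $v_G(\fa)$ is bounded on standard divisors $G$, so $v_G(\fa)/k_V(G)$ attains its maximum $N$ among them at some $E$, with weights $(1,a,b)$ and $a\le b$. Dividing $a,b$ by a common factor does not decrease the ratio, so we take them coprime. Call a divisor $G$ \textit{bad} if $v_G(\fa)>Nk_V(G)$, or equivalently $v_G(\fa_W)>Nk_W(G)$. No standard divisor over $V$ is bad. We assume that $F$ is bad and derive a contradiction.

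Choose $f_0\in\fa$ with $v_E(f_0)=N(a+b)$, and put $\Delta=\frac1N\operatorname{div}(f_{0,W}|_E)$, which has degree $a+b$. An irreducible curve on $E$ of degree $D<a+b$ has an equation at most linear in $z$. After a change of $y,z$ preserving the weights, this equation is
\begin{equation}\label{eq:curves}
x,\quad y,\quad z,\quad\text{or}\quad x^\sigma z-y^l\quad(0<\sigma<a,\ l\ge2,\ la=b+\sigma).
\end{equation}

By (\ref{not:W}.1), the center of a bad divisor contains no singular point of $W$. If the blow-up of a curve in $E$ were bad, that curve would have coefficient greater than $1$ in $\Delta$, and would be in (\ref{eq:curves}). But each of those curves passes through a singular point or has a standard blow-up. Hence $\fa_W$ has order at most $N$ along every curve in $E$. By (\ref{rem:facts}.2), the center of $F$ is a smooth point $Q\in W$. Since $k_W(F)<k_V(F)$, induction gives a bad divisor $G$ with weights $(1,\alpha,\beta)$ for coordinates $(u_1,u_2,u_3)$ at $Q$, where $\alpha\le\beta$ are coprime.

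Let $C\ni Q$ be as in (\ref{not:W}.2). Let $\nu=1$, or let $\nu=J$ if $b\ge2$ and $P_z\in C$. Then for some $f\in\fa$, the $\prec_\nu$-initial exponent of $f_W$ satisfies
\begin{equation}\label{eq:small}
\nu p+c\le1.
\end{equation}
For $\nu=1$ this was just shown. For $\nu=J$ it follows from (\ref{not:W}.1), because the equation of $C$ lies in $(x,y)$.

We call $(\omega_1,\omega_2,\omega_3)$ \textit{admissible} for an order if the initial exponent of every $f_W$, $f\in\fa$, satisfies $\omega_1p+\omega_2c+\omega_3d>\alpha+\beta$. Put $j=\ord(u_3|_C)\le\infty$. If $j=1$, then taking $t=u_3$ shows that $(\alpha,\alpha,\beta)$ is admissible for every $\prec_\nu$.

\begin{Claim}\label{cl:tan}
Suppose $j\ge2$. Let $m$ be a positive integer not exceeding $\alpha$, $j$ or $\ord(u_2|_C)$, and put
\[
\kappa=\min\{\beta,j\alpha/m\},\qquad\lambda=\max\{\alpha/m,\beta/j\}.
\]
Then $(\kappa,\kappa,\lambda)$ is admissible for every $\prec_\nu$, and so is $(\alpha,\kappa,\lambda)$ if $u_3|_E$ has order $1$. An initial exponent with $p+c\le1$ satisfies $p+c+d>2$, and it satisfies $d>2$ if $m=2$ is allowed.
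\end{Claim}

\begin{proof}[Proof of Claim \textup{\ref{cl:tan}}]
If $u_3|_E$ has order $1$, choose $s$ with $u_3=s-h(t)$, and give $(u_3,e,t)$ the weights $(\beta,\alpha,\alpha/m)$. Otherwise write $u_3=e-h(s,t)$ up to a unit, and give $(u_3,s,t)$ the weights $(\beta,\kappa,\alpha/m)$. In both cases the valuation is at least $v_G$, because $u_2\in(e,s,t^m)$ and $\kappa\ge\alpha$. Lemma \ref{lem:div} gives the admissibility. Since $\alpha\le\kappa\le\beta$ and $m\kappa\lambda=\alpha\beta$, we have $\kappa+m\lambda\le\alpha+\beta$. Also $2\lambda\le\alpha+\beta$. The last assertions follow with $m=1$ and $m=2$.
\end{proof}

Suppose $Q\in L$. If $a\ge2$, then (\ref{eq:deg}) and (\ref{eq:small}) for $C=L$ give an initial exponent with $p+c\le1$ and $d\le(a+b+1)/(ab)\le1$. This is impossible both for $j=1$ and for $j\ge2$. If $a=1$, we move $Q$ off $L$ by permuting the coordinates of weight $1$. We may therefore assume that $Q$ is the origin of the chart
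\[
(e,y',z')=(x,y/x^a,z/x^b).
\]
The blow-up of $Q$ is standard over $V$, so $\alpha<\beta$.

The pair $(E,\Delta)$ is not log canonical at $Q$. If $u_3|_E$ has order $1$, this is shown by the weights $(\alpha,\beta)$ on $E$, with $\beta$ given to $u_3$. Otherwise $\operatorname{mult}_Q\Delta>2$, because a monomial $u_1^iu_2^lu_3^\rho$ with $i+l+2\rho\le2$ has weight at most $\max\{2\alpha,\beta\}$. Applying (\ref{rem:facts}.3) to $(1-\epsilon)\Delta+L$, we find a curve $C\ni Q$ with coefficient $c_0>1$ in $\Delta$. We fix this $C$. It is one of the last three curves in (\ref{eq:curves}), so it is smooth at $Q$. Let $(0,c_0,d_0)$ be the $\prec_\infty$-initial exponent of $f_{0,W}$. Since $(a+b-D)D\le ab$, (\ref{eq:deg}) gives
\begin{equation}\label{eq:mult}
d_0<1,\qquad\operatorname{mult}_Q\Delta\le c_0+d_0\le\max\{2,(a+b)/D\}.
\end{equation}

\begin{Claim}\label{cl:ineq}
Suppose $\omega_2+\omega_3\le\alpha+\beta$, and let $\nu$ be as in \textup{(\ref{eq:small})}. If $\omega$ is admissible for $\prec_\infty$, respectively for $\prec_\nu$, then
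\begin{gather}
\omega_2(a+b)/D>\alpha+\beta,\tag{A}\\
\omega_1/\nu+\omega_3(a+b+1/\nu)D/(ab)>\alpha+\beta.\tag{B}
\end{gather}
\end{Claim}

\begin{proof}[Proof of Claim \textup{\ref{cl:ineq}}]
Substitute the upper bound (\ref{eq:deg}) for $d$ in $\omega_1p+\omega_2c+\omega_3d$. The resulting affine function of $(p,c)$ increases with $p$ and is at most $\alpha+\beta$ at $(0,1)$. It exceeds $\alpha+\beta$ at $(0,c_0)$, hence at $(0,(a+b)/D)$. In the second case it exceeds $\alpha+\beta$ at a point satisfying (\ref{eq:small}), hence at $(1/\nu,0)$.
\end{proof}

There are four cases, according to the position of $G$.

\medskip\noindent\textit{Case 1: $j=1$.}
By (A) for $(\alpha,\alpha,\beta)$, we have $C=(y=0)$, $a<b$ and $a\beta<b\alpha$. Put $s=y'$. We may take $u_1,u_2\in\Bbbk[[e,s]]$ and $u_3=z'-h(e,s)$.

Suppose that $\alpha=1$ or that $u_2$ has a linear term in $s$. After adding a series in $x$ to $y$, we may take $(u_1,u_2)=(e,s)$. A term $e^is^l$ of $h$ of weight less than $\beta$ has $la<b$, so $x^be^is^l$ is regular on $V$ and can be absorbed into $z$. Then $G$ is standard over $V$, a contradiction.

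Otherwise we may take $u_1=s$ and $u_2=e-q(s)$, with $2\le m=\ord q\le\alpha$. Lemma \ref{lem:div} for $u=u_2$ shows that $(m,\alpha/m,\beta)$ is admissible for $\prec_\nu$ when $\nu\ge m$. By (A), $b>(2m-1)a$ and $ma\beta<b\alpha$. Thus $J\ge(b-1)/a\ge2m-1$, and (B) for $\nu=J$ gives the contradiction
\[
\alpha<\frac mJ+\frac{\beta(a+1/J)}{b}<\frac23+\frac{4\alpha}{3m}\le\alpha.
\]

\medskip\noindent\textit{Case 2: $j\ge2$ and $v_G(e)=1$.}
Take $u_1=e$, $t=u_2$, and $s$ with $u_3=s-h(t)$. By Lemma \ref{lem:div}, $(1,\kappa,\lambda)$ is admissible, where $\kappa,\lambda$ are as in Claim \ref{cl:tan} with $m=1$.

First suppose $C=(x^\sigma z=y^l)$. By (A), $\beta/(\alpha+\beta)>D/(a+b)>1/2$, and
\[
\frac{\lambda}{\alpha+\beta}<\frac{\alpha\beta}{(\alpha+\beta)^2}\cdot\frac{a+b}{D}<1-\frac{D}{a+b}=\frac{a-\sigma}{a+b}.
\]
Dividing (B) for $\nu=J$ by $\lambda\ge1$ and rearranging, we obtain
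\[
b+l>J\sigma(l-1)(a+b)/(a-\sigma).
\]
Here $(a+b)/(a-\sigma)>l+1$, and $J\sigma\ge b-l$ because $J\sigma\equiv-l$ modulo $b$. Hence $b(l^2-2)<l^3$. Since $b\ge2l-1$, this forces $(l,a,b,\sigma)=(2,2,3,1)$, for which the displayed inequality reads $5>5$.

For the other curves, we drop the convention $a\le b$ until the end of this case, and assume $C=(z=0)$. After adding a series in $x$ to $y$, we may take $u_2=y'$ and $u_3=z'-h(e,y')$. We discard the terms of $h$ of weight at least $\beta$, and absorb into $z$ the terms $e^iy'^l$ with $i\ge1$ and $la\le b$. By (B) for $\nu=1$,
\[
1+\lambda(a+b+1)/a>\alpha+\beta.
\]
If $j\alpha\ge\beta$, then $\lambda=\alpha$, and a remaining term would have $i\ge1$ and $l\alpha<\beta-1<\alpha(b+1)/a$. So $h=0$, and $G$ is standard over $V$, a contradiction.

Hence $\sigma'=\beta-j\alpha>0$ and $\lambda=\beta/j$. The inequality gives $(j-1)a\le b$, so $a\le b$ and $y'^j$ divides $h$. Put $\sigma=ja-b\le b$. By (A), $\alpha\sigma>b\sigma'$. Thus $\sigma\ge1$ and $\alpha>\sigma'$. Adding $(\alpha-1)\sigma\ge\sigma\sigma'$ and $(\alpha-1)\sigma>(b-\sigma)\sigma'$, we get $2(\alpha-1)\sigma>b\sigma'$.

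Order the monomials $e^pz'^cy'^d$ by $p+jc+d$, then by $c$, then by $p$. The divisor with weights $(1,a+1,b+j)$ is not bad, so some $f_W$ has an initial exponent with $\epsilon:=j+1-jc-d\ge p$. Lemma \ref{lem:div} gives $p+j\alpha c+\beta d/j>\alpha+\beta$, and the regularity of $f$ on $V$ gives $ad+bc\le a+b+p$. These imply
\[
\sigma'(1-jc)>(j(\alpha-1)+\sigma')\epsilon,\qquad\sigma(1-c)\le(a+1)\epsilon.
\]
Therefore $c<1$ and $(a+1)\sigma'>j(\alpha-1)\sigma+\sigma\sigma'>(b+1)\sigma'$, contrary to $a\le b$.

\medskip\noindent\textit{Case 3: $j\ge2$, $v_G(e)\ge2$, and $u_3|_E$ has order $1$.}
Here $\alpha\ge2$, and the linear part of $e$ is a combination of $u_2,u_3$ which involves $u_2$. So Claim \ref{cl:tan} applies with $m=2$. For $(\alpha,\kappa,\lambda)$, (B) with $\nu=1$ gives $\lambda(a+b+1)D>ab\beta$. This excludes $D=a<b$, since $\lambda\le\beta/2$. Thus $D\ge b$. By (A),
\[
\frac{a+b}{D}>1+\frac\alpha\kappa=1+\frac{2\lambda}{\beta}>1+\frac{2ab}{D(a+b+1)}.
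\]
Hence $a(a+b+1)>2ab$, that is, $a=b=1$.

Now (A) and (B) read $2\kappa>\alpha+\beta$ and $3\lambda>\beta$. They give $j\ge3$, $\beta<3\alpha/2$ and $\alpha\ge3$. If $m=3$ were allowed, (B) would fail, so $\ord(u_2|_C)=2$. We may take $u_1=t$, $u_2=e-q(t)$ with $\ord q=2$, and $s=u_3-tu_2q_1(t)$ for a suitable $q_1$. The valuation with weights $(\beta-1,\beta,1)$ for $(u_2,s,t)$ is at least $v_G$. By Lemma \ref{lem:div}, $(2,\beta,(\beta-1)/2)$ is admissible. Then (B) gives $\beta>2\alpha-1$, a contradiction.

\medskip\noindent\textit{Case 4: $u_3|_E$ has order at least $2$.}
Since $\operatorname{mult}_Q\Delta>2$, (\ref{eq:mult}) gives $C=(y=0)$ and $a<b$. If $J\ge2$, then $(Ja+1)/b\le J-1$. So (\ref{eq:deg}) and (\ref{eq:small}) for $\nu=J$ give $p+c+d\le2$, contrary to Claim \ref{cl:tan}. Hence $b=a+1$. The same inequalities now give $d\le2$, so $m=2$ is not allowed in that claim. Thus $\alpha=1$ or $\ord(u_2|_C)=1$, and we may take
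\[
u_1=s=y',\qquad u_2=t,\qquad u_3=e-h(s,t),\quad\ord h\ge2.
\]

Note that $(a+b)/D\le3$. If $\beta\le2\alpha$, then $(\beta,\beta/2,\alpha)$ is admissible and violates (A). So $\beta>2\alpha$. Every monomial $s^it^lu_3^\rho$ of $f_{0,W}$ with $i+l+2\rho\le3$ then has $\rho>1$. By (\ref{eq:mult}), $\ord h=2$, and the tangent cone of $\Delta$ contains that of $h$ with coefficient greater than $1$. Its components other than $s=0$ have total degree at most $d_0<1$. Therefore
\[
h=s^2q(s,t)+sh_1(t)+h_0(t),\qquad q(0)\ne0,\quad l=\ord h_1\ge2,\quad j=\ord h_0\ge3.
\]

Put $e_1=e-s^2q$, and order the monomials $e_1^ps^ct^d$ by $2p+c$, then by $d$, then by $p$. By (\ref{eq:small}), some $f_W$ has an initial exponent with $2p+c\le2$. In the coordinates $e,y',z'$, the terms of $f_W$ which are least for the first two criteria sum to $z'^d(e-q(0)s^2)^p\Phi(e,s)$, where $\Phi$ has $(2,1)$-weight $c$. Among them, the monomial $e^{p'}s^{c'}z'^d$ with least $p'$ has $p'\le c/2\le1-p$ and $c'\ge2p$. Regularity on $V$ gives $ac'+bd\le a+b+p'$, so $d\le2-3p/2$. Thus, componentwise,
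\[
(p,c,d)\le p\,(1,0,1/2)+(1-p)(0,2,2).
\]
It remains to find an admissible $(\kappa,1,\lambda)$ for this order such that $\kappa+\lambda/2$ and $2+2\lambda$ are at most $\alpha+\beta$.

If $j\le l$, Lemma \ref{lem:div} for $u_3=e_1-sh_1-h_0$ gives $\kappa=\min\{\beta,j\alpha\}$ and $\lambda=\max\{\alpha,\beta/j\}$. Here $\kappa+\lambda\le\alpha+\beta$.

If $j>l$, raise the weight of $t$ to $\alpha_1=\max\{\alpha,\beta/j\}$, and apply the lemma to $u_3+h_0=e_1-sh_1$. This gives $\kappa=\min\{\beta,1+l\alpha_1\}$ and $\lambda=\max\{\alpha_1,(\beta-1)/l\}$. If $\alpha_1=\alpha$, then $\kappa-1$ and $\lambda$ lie in $[\alpha,\beta-1]$ and have product $\alpha(\beta-1)$, so $\kappa+\lambda\le\alpha+\beta$. Otherwise $\kappa+\lambda/2\le1+l\beta/(l+1)+\beta/(2l)\le1+\beta$.

In all cases $\lambda\le(\beta-1)/2$, so $2+2\lambda\le\alpha+\beta$. This is the final contradiction.
\end{proof}

\section{First Step to Proof}\label{sec:first}

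We return to a c$A_n$ point $xy=g(z,w)$, and put $d=n+1$.

\begin{Construction}
Let $V=\Spec\Bbbk[[x,z,w]]$, and let $\bar X\to V$ be the blow-up of the curve $\Gamma=(x=g=0)$. Its fiber $\ell\cong\bP^1$ over the origin has coordinate $y=g/x$. The complete local ring of $\bar X$ at $y=0$ is $R$, and we identify this point with $P$. The other points of $\ell$ are regular. By (\ref{rem:facts}.1), every $G$ centered at $P$ satisfies
\begin{equation}\label{eq:disc}
k_X(G)=k_V(G)-v_G(x)\ge v_G(z)+v_G(w)-1\ge1.
\end{equation}

Give $(x,y,z,w)$ positive integral weights $(\rho,\rho',\alpha_1,\alpha_2)$ without common factor, such that $\rho+\rho'=\wt g$, and let $g_0$ be the initial form of $g$. The graded ring of $R$ is the domain $\Bbbk[x,y,z,w]/(xy-g_0)\subset\Bbbk[x^{\pm1},z,w]$. So the weighted order is the valuation of a divisor $G$. It is toric over $V$, and $k_X(G)=\alpha_1+\alpha_2-1$. We write $G_i$ $(0<i<d)$ for the divisor with weights $(i,d-i,1,1)$, which has discrepancy $1$.
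\end{Construction}

\begin{Definition}
A divisor $E$ centered at $P$ is \textit{distinguished} if there are an $\fm$-primary ideal $\fa\subset R$ and a positive integer $N$ such that $v_G(\fa)\le Nk_X(G)$ for all $G$ centered at $P$, with equality exactly for $G=E$.
\end{Definition}

The exceptional divisor $E$ of a divisorial contraction $\pi$ is distinguished. Indeed, take $\fa=\pi_*\cO_Y(-Nk_X(E)E)$ for a sufficiently divisible $N$. Then $k_X(G)-v_G(\fa)/N=k_Y(G)>0$ for $G\ne E$. Moreover $E$ determines $Y=\operatorname{Proj}\bigoplus_i\pi_*\cO_Y(-iE)$. So it is enough to classify distinguished divisors.

We fix such $E,\fa,N$. The divisors $G_i$ are of type (\ref{th:main}.1), so we assume that $E$ is none of them. Then $v_{G_i}(\fa)<N$. Define $\mu<1$ by $v_{G_{d-1}}(\fa)=N\mu$.

\begin{Lemma}\label{lem:axes}
We may assume that $\fa$ has order $N\mu$ on the $y$-axis and order $v_{G_1}(\fa)$ on the $x$-axis.
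\end{Lemma}

\begin{proof}
For general $z_0,w_0\in\Bbbk$, the order of $\fa$ on the arc $z=z_0y$, $w=w_0y$, $x=g/y$ is $v_{G_{d-1}}(\fa)$. The automorphism
\[
(x,y,z,w)\mapsto\Bigl(x+\frac{g(z+z_0y,w+w_0y)-g(z,w)}{y},\ y,\ z+z_0y,\ w+w_0y\Bigr)
\]
carries the $y$-axis to this arc, and preserves the $x$-axis and every $G_i$. Apply it, and then do the same with $x$ and $y$ exchanged.
\end{proof}

By Weierstrass preparation and division, $\fa$ is generated by the set $\fa_0$ of its elements which are polynomials in $y$ of degree at most $N\mu$ over $\Bbbk[[x,z,w]]$. One of them is monic of degree $N\mu$ and restricts to $y^{N\mu}$ on $\ell$. Define an ideal on $V$ by
\[
\fb=(x,g)^{N-N\mu}\,x^{N\mu}\fa_0\subset(x,g)^N.
\]

\begin{Proposition}\label{prop:red}
Every divisor $G$ centered at the origin of $V$ satisfies $v_G(\fb)\le Nk_V(G)$, with equality exactly for $G=E$. In particular $E$ is standard over $V$, with weights $(1,\alpha,\beta)$ where $\alpha\le\beta$ are coprime.
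\end{Proposition}

\begin{proof}
Write $\fb\cO_{\bar X}=(x,g)^N\bar\fa$. Then $\bar\fa$ generates $\fa$ at $P$, and the monic element shows that it is trivial at the other points of $\ell$, including $y=\infty$. The relative canonical divisor of $\bar X\to V$ is defined by $(x,g)\cO_{\bar X}$. Hence
\[
v_G(\fb)-Nk_V(G)=v_G(\bar\fa)-Nk_{\bar X}(G).
\]
This is negative unless $G$ is centered at $P$, where the definition of $\fa$ applies. Theorem \ref{th:smooth} gives the last assertion.
\end{proof}

\begin{Corollary}\label{cor:two}
After a change of coordinates in $\Bbbk[[z,w]]$, there are $h,h'\in\Bbbk[[z,w]]$ such that $v_E$ is monomial with weights $(1,\alpha,\beta)$ for $(w,z,x-h)$ on $\Bbbk[[x,z,w]]$, and with weights $(1,\alpha,\beta')$ for $(w,z,y-h')$ on $\Bbbk[[y,z,w]]$. Both $\beta,\beta'$ are at least $\alpha$ and coprime to $\alpha$.
\end{Corollary}

\begin{proof}
Let $u_1,u_2,u_3$ be coordinates for $E$ on $V$. The ideal $\fb\supset x^N\fa_0$ has order less than $2N$ on the $x$-axis. If $\alpha<\beta$ and this axis were tangent to $u_3=0$, that order would be at least $N(\alpha+\beta)\min\{1/\alpha,2/\beta\}>2N$. Hence we may take $u_3=x-h(z,w)$, as we clearly may if $\alpha=\beta=1$. Dropping multiples of $u_3$, we take $u_1,u_2\in\Bbbk[[z,w]]$ and rename them $w,z$. The same argument applies with $x,y$ exchanged, and it describes the same valuation on $\Bbbk[[z,w]]$.
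\end{proof}

Put $r=v_E(x)$ and $r'=v_E(y)$. By (\ref{eq:disc}),
\[
\delta:=\beta-r=\beta'-r'=k_X(E)-\alpha\ge0.
\]
If $\delta>0$, the initial forms $h_0,h_0'$ of $h,h'$ have weights $r,r'$, and $\wt(g-hh')\ge r+r'+\delta$.

The curve $\Gamma$ imposes further restrictions.

\begin{Lemma}\label{lem:branch}
Let $W\to V$ be the weighted blow-up extracting $E$, in any coordinates $(u_1,u_2,u_3)$ of weights $(1,\alpha,\beta)$, and let $\Gamma_W$ be the strict transform of $\Gamma$.
\itm{lem:branch}{1} $\Gamma_W$ contains no singular point of $W$.
\itm{lem:branch}{2} If $\alpha\ge2$ and $\Gamma_W$ meets $L=(u_1=0)\subset E$, then $\beta=\alpha+1$ or $(\alpha,\beta)=(2,5)$.
\end{Lemma}

\begin{proof}
The divisors $K$ of (\ref{not:W}.1) satisfy $v_K(\fb)<Nk_V(K)$. By Lemma \ref{lem:kwm}, $\fb_W$ has order less than $N$ along any curve through a singular point. It has order at least $N$ along $\Gamma_W$, which proves (\ref{lem:branch}.1).

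Let $Q\in\Gamma_W\cap L$. By (\ref{not:W}.1), some homogeneous part of an element of $\fb$ has weight $\alpha+\beta+p$ and order $c$ along $L$, with $Jp+(\beta-J)c<1$. Its transform has order at least $N$ at $Q$, so (\ref{eq:deg}) gives
\[
1\le p+c+(\alpha+\beta+p-c)/(\alpha\beta).
\]
If $\beta\ne\alpha+1$, then $J$ and $\beta-J$ are at least $2$. Thus $p+c<1/2$ and $(\alpha-2)(\beta-2)<5$, so $(\alpha,\beta)=(3,5)$ or $\alpha=2$. For $(3,5)$ the inequalities read $3p+2c<1$ and $16p+14c\ge7$, which are incompatible. For $\alpha=2$ we have $p+c<2/(\beta-1)$, hence $1<(\beta+5)/(2\beta-2)$ and $\beta=5$.
\end{proof}

\section{Exceptional Case}

In this section we assume that $\delta>0$ and that neither $h_0$ nor $h_0'$ has a linear term. Thus $r,r'\ge2$.

\begin{Proposition}\label{prop:exc}
Under this assumption, $E$ is of type \textup{(\ref{th:main}.3)}.
\end{Proposition}

We put $u=x-h$, and assume $\beta\le\beta'$ by symmetry. The following estimate is used twice. Let $G$ have weights $(\rho,\rho',\alpha_1,\alpha_2)$, and suppose that the initial form of $f\in R$, as a Laurent polynomial in $x$, has a non-zero root of multiplicity greater than $N$. Its degrees $i$ in $x$ and $i'$ in $y$ then satisfy $i+i'>N$, so
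\begin{equation}\label{eq:root}
v_G(f)\ge\max\{i\rho,i'\rho'\}>N\rho\rho'/(\rho+\rho').
\end{equation}

For a branch of $g=0$, write $o(\,\cdot\,)$ for the order on its normalization. We call the branch \textit{steep} if $o(z)<\alpha\,o(w)$.

\begin{Lemma}\label{lem:steep}
We have $\alpha\ge2$, and a steep branch exists. Every steep branch satisfies
\begin{equation}\label{eq:steep}
o(z)=m\alpha,\quad o(h)=m\beta,\quad o(h')=m\beta',\quad o(w)>m
\end{equation}
for a positive integer $m$. Every other branch satisfies $o(h)\ge\beta\,o(w)$. Either $\beta=\alpha+1$ or $(\alpha,\beta,\beta')=(2,5,5)$, and $\beta'=\beta$ if $\alpha\ge3$.
\end{Lemma}

\begin{proof}
The divisor $G\ne E$ with weights $(r,r',\alpha,1)$ has discrepancy $\alpha$, so $v_G(f)<N\alpha$ for some $f\in\fa_0$. A monomial $w^iz^lu^\rho$ in the $G$-initial form of $x^Nf$ satisfies
\[
i+\alpha l+r\rho<\alpha+r,\qquad i+\alpha l+\beta\rho\ge\alpha+\beta.
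\]
So $\rho>1$, and (\ref{eq:root}) gives $rr'/(r+r')<\alpha$. Hence $\alpha\ge2$ and $r<2\alpha$. Then $w$ divides $h_0$ and $g_0=h_0h_0'$, so a steep branch exists. On $\Gamma$ we have $u=-h$. The remaining assertions are Lemma \ref{lem:branch} and its counterpart with $x,y$ exchanged.
\end{proof}

\begin{Lemma}\label{lem:255}
The case $(\alpha,\beta,\beta')=(2,5,5)$ does not occur.
\end{Lemma}

\begin{proof}
Here $2\le r=r'\le4$ and $h,h'\in(z,w)^2$. Since $\wt(g-hh')\ge7$, we have $d\ge4$. The divisor $G_2$ has weights $(1,1,2)$ for $(w,z,u)$. Take any $f\in\fa_0$ with $v_{G_2}(f)<N$. The monomials $w^iz^lu^\rho$ in the initial form of $x^Nf$ satisfy $i+l+2\rho<3$ and $i+2l+5\rho\ge7$, so $\rho>1$. If $h$ had a quadratic term, (\ref{eq:root}) would give $v_{G_2}(f)>2N(d-2)/d\ge N$. Thus $\ord h\ge3$, and the $G_2$-initial forms of $\fa$ of least weight involve only positive powers of $x$. By symmetry, those for $G_{d-2}$ involve only positive powers of $y$. Hence $d\ge5$.

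Now $G_3$ has weights $(1,1,3)$ for $(w,z,u)$. Take $f\in\fa_0$ with $v_{G_3}(f)<N$. The monomials in the initial form of $x^{N\mu}f$ satisfy
\[
i+l+3\rho<1+3\mu,\qquad i+2l+5\rho\ge7-r+\mu r\ge3+4\mu.
\]
So $\rho<2\mu-1$. Therefore the initial form of $f$ consists of terms whose exponent of $y$, divided by $N$, exceeds $1-\mu$. In passing from $G_3$ to $G_{d-1}$, the weight of $y$ drops by $d-4\ge1$. Hence $v_{G_{d-1}}(f)<N\mu$, contrary to the definition of $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:exc}}]
We have $\beta=\alpha+1$. So $r\le\alpha$, and $h_0$ is a scalar multiple of $w^r$. A branch which is not steep would have $o(h)=r\,o(w)$, contrary to Lemma \ref{lem:steep}. Thus all branches are steep, and $g_0,h_0'$ are also scalar multiples of powers of $w$. If $\alpha=2$, then $r=2$ and $\delta=1$, so we may take $h=h_0$ and $h'=h_0'$. Then (\ref{eq:steep}) gives $2o(w)=3m$ and $r'o(w)=(r'+1)m$, so $r'=2$. Hence $r'=r$ for every $\alpha$. Summing $o(z)$ over the branches gives $\alpha\sum m=2r$, so $\alpha=2r$ or $\alpha=r$.

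\begin{Claim}\label{cl:half}
The case $\alpha=2r$ does not occur.
\end{Claim}

\begin{proof}[Proof of Claim \textup{\ref{cl:half}}]
There is one branch, with $m=1$. We may take $h=w^rq(w)+cz$, where $q$ is a unit and $c\in\Bbbk$. Since $o(z)=2r$ and $o(h)=2r+1<3r$, we have $o(w)=2$.

The divisor with weights $(2,\alpha,\beta)$ for $(w,z,u)$ has discrepancy $2\beta$ over $V$. So some element of $\fb$ has an initial form $\Phi$ of weight less than $2\beta$ for it. The monomials of $\Phi$ have $E$-weight at least $2\beta-1$. Hence $\deg_w\Phi<1$ and $\deg_u\Phi<2$. After scaling, the strict transform of $\Gamma$ meets $\bP(2,\alpha,\beta)$ at the smooth point $(1:1:1)$, where $\Phi$ vanishes to order at least $N$. Write
\[
\Phi=(z-w^r)^{\lambda}(z^\beta-u^\alpha)^{\lambda'}\Phi_1,
\]
with $\Phi_1$ divisible by neither binomial. Then $\Phi_1$ vanishes there to order at least $N\epsilon$, where $\epsilon=1-\lambda-\lambda'$. The curve $z=w^r$ has coordinate $u^2/w^\beta$, and the curve $z^\beta=u^\alpha$ is parametrized by $(w:1:1)$. Restricting to them gives $\deg_u\Phi_1\ge2\epsilon$ and $\deg_w\Phi_1\ge\epsilon$. Thus $2r\lambda'+2\epsilon<2$ and $r\lambda+\epsilon<1$. These say $(r-1)\lambda'<\lambda$ and $(r-1)\lambda<\lambda'$, which is impossible for $r\ge2$.
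\end{proof}

So $\alpha=r$, $\delta=1$ and $\sum m=2$. After scaling $x,y$, we may take $h=h'=w^\alpha$. Then $\alpha\,o(w)=m(\alpha+1)$ forces $\alpha=m=2$. Thus $g$ is irreducible, with $(o(w),o(z))=(3,4)$. Scaling $z$, and multiplying $y$ and $g$ by a unit with constant term $1$, we obtain
\[
g=z^3+w^2(w^2-\varphi),\qquad\wt\varphi\ge3.
\]
Put $u=x-w^2$ and $u'=y-w^2+\varphi+u$. The equation $xy=g$ becomes
\[
u'(u+w^2)=u^2+u\varphi+z^3.
\]
Its initial form for $\wt(u',u,z,w)=(4,3,2,1)$ is irreducible and linear in $u'$. So the weighted order is a valuation, and it agrees with $v_E$ on $\Bbbk[[u,z,w]]$. Hence it is $v_E$.
\end{proof}

\section{General Case}

In this section we treat the remaining case, and then complete the proofs.

\begin{Proposition}\label{prop:gen}
If $\delta=0$, or if $h_0$ or $h_0'$ has a linear term, then $E$ is of type \textup{(\ref{th:main}.1)} or \textup{(\ref{th:main}.2)}.
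\end{Proposition}

\begin{proof}
After exchanging $x,y$ if necessary, $x$ belongs to a coordinate system $(x,z_1,w_1)$ of $V$ in which $v_E$ is monomial. Write $g=g_1(z_1,w_1)+xq$, and rename $y-q,z_1,w_1,g_1$ as $y,z,w,g$. This does not change $V$, $\Gamma$ or $d$. Now $E$ is given by weights for $(x,y,z,w)$, with $\wt x+\wt y=\wt g$. The weights of $x,z,w$ are $1,\alpha,\beta$ in some order, and we assume $\wt w\le\wt z$.

Suppose $\wt w=1$, and put $a=\wt z$, which is coprime to $\wt x$. If $a\ge2$, then $w$ does not divide $g_0$, since otherwise $\Gamma_W$ would pass through the singular origin of the $z$-chart. Hence $\wt g=ad$, as is also true for $a=1$. This is (\ref{th:main}.1).

Otherwise $\wt(x,w,z)=(1,\alpha,\beta)$ with $\alpha\ge2$. As $\Gamma\subset(x=0)$, the curve $\Gamma_W$ meets $L$. By (\ref{lem:branch}.1), neither $z$ nor $w$ divides $g_0$. So $\wt g=m\alpha\beta$ and $d=m\alpha$ for some $m\ge1$. We use (\ref{lem:branch}.2), and note that no $G\ne E$ can satisfy $v_G/k_X(G)\ge v_E/k_X(E)$ on $R$.

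If $(\alpha,\beta)=(2,5)$, then $E$ has weights $(1,10m-1,5,2)$ and discrepancy $6$. The divisor with weights $(1,4m-1,2,1)$ has discrepancy $2$, and contradicts the last remark. Hence $\beta=\alpha+1$ and $k_X(E)=2\alpha$. Comparison with the weights $(1,d-1,1,1)$ gives $m\alpha\beta-1>2\alpha(m\alpha-1)$, that is, $m\alpha(\alpha-1)<2\alpha-1$. Thus $\alpha=2$ and $m=1$, which is (\ref{th:main}.2) after scaling.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:main}}]
By Propositions \ref{prop:exc} and \ref{prop:gen}, every distinguished divisor is in the list. Conversely, let $Y$ be one of the listed blow-ups. The initial form of the equation is irreducible, so $Y$ is normal with a prime, relatively anti-ample exceptional divisor. By (\ref{eq:disc}), $-K_Y$ is relatively ample. It remains to see that $Y$ is terminal.

In (\ref{th:main}.1) we may assume that $z^d$ appears in $g$, so the $x$-, $y$- and $w$-charts cover $Y$. The first two are of types $\frac1{r_i}(-1,a,1)$, and are terminal by (\ref{rem:facts}.1). The third is $xy=g(w^az,w)/w^{ad}$. Its right-hand side is reduced, so it is terminal by (\ref{eq:disc}). In (\ref{th:main}.2), the only singularity is of type $\frac15(-1,3,2)$, which is terminal by (\ref{rem:facts}.1).

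In (\ref{th:main}.3), the transformed equation is $x(ey+w^2)=y^2+y\tilde\varphi+z^3$, where $\tilde\varphi=\varphi(e^2z,ew)/e^3$. On $e=0$, it is smooth with trivial stabilizer wherever $w\ne0$ or $yz\ne0$. The remaining point is the origin of the $x$-chart. With $y_1=e-y-\tilde\varphi$, it is
\[
(yy_1=z^3-w^2)/\mu_4(3,3,2,1)
\]
in the coordinates $(y,y_1,z,w)$. Forgetting $y_1$ shows, as in (\ref{eq:disc}), that $k_Y(G)\ge v_G(z)+v_G(w)-1$ for $G$ centered there. We have $v_G(z)\ge1/2$, and $v_G(z)\ge1$ if $v_G(w)=1/2$. If $v_G(w)=1/4$, then $v_G(yy_1)\ge3/2$ while $v_G(z^3-w^2)=1/2$, which is absurd. Hence $k_Y(G)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:ct}}]
We may assume that $\fa$ is $\fm$-primary. Threefolds over $\Bbbk$ have resolutions of singularities \cite{CP09}. Take one on which $\fa$ is invertible. The maximum of $v_G(\fa)/k_X(G)$ over divisors centered at $P$ is attained, and only by divisors on this resolution. Among these finitely many, choose $E$ such that $v_E/k_X(E)$ is maximal for the pointwise order. For a sufficiently divisible $l$, the ideal $\mathfrak d=\{f\mid v_E(f)\ge l\}$ satisfies $v_G(\mathfrak d)/k_X(G)<v_E(\mathfrak d)/k_X(E)$ for each of the others. Passing to a resolution on which both ideals are invertible, we see that $E$ alone attains the maximum for $\fa^i\mathfrak d$ when $i$ is large. A power of this ideal shows that $E$ is distinguished, so $E$ is in the list.
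\end{proof}

\end{document}
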